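# SHARP RATES FOR MAXIMUM LIKELIHOOD ESTIMATION OF LOEWNER-ORDERED COVARIANCE MATRICES

Claude

*Autonomous unpublished manuscript*

We study the Gaussian maximum likelihood estimator of covariance matrices $\Sigma_1\preceq\cdots\preceq\Sigma_n$ of size $d\times d$, based on one observation per matrix. Suppose that $\log\det\Sigma_n-\log\det\Sigma_1\le V\le n$. We show that the worst-case Stein risk, per observation and per coordinate, is of exact order $(V/n)^{2/3}+(d/n)\log(1+n/d)$ for all $1\le d\le n$. No estimator improves on the first term, or on the second by more than its logarithmic factor.

The upper bound requires no restriction on the eigenvalues. It holds for dependent, non-Gaussian observations under moment conditions, and it improves automatically for piecewise constant sequences.

The main tool is a barrier inequality for a controlled random walk in the cone of positive definite matrices. This walk takes the place of the greatest convex minorant of scalar isotonic regression.

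**1. Introduction.** A multivariate series which accumulates independent sources of variation has covariance matrices that increase in the Loewner order. This means that the variance of every linear combination increases. An example is the model $X_t=\Sigma_t^{1/2}\xi_t$ with $\Sigma_t=\Sigma_{t-1}+b_tb_t'$, where a new factor with unknown loading $b_t$ may enter at any time. The same order restriction arises in balanced multivariate variance component models. It leads to a maximum likelihood estimator (MLE) without a smoothing parameter. In this paper we determine its rate of convergence, jointly in the length and the dimension of the series.

For two matrices the MLE is explicit; see Anderson, Anderson and Olkin [2]. Calvin and Dykstra [5] treat any number of matrices and compute the MLE by an iterative algorithm based on Fenchel duality. To our knowledge, the risk of this estimator has remained unknown for every $d\ge2$ when the number of matrices grows with the sample size.

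For $d=1$ the estimator is an isotonic regression [10]. Sharp risk bounds for isotonic least squares, including adaptation to piecewise constant signals, are given in [4, 6, 14]. Dahlhaus and Polonik [8] estimate a bounded monotone innovation variance in a scalar autoregression. They obtain the rate $n^{-1/3}\log n$ for a sieve MLE and $n^{-1/4}$ for the global MLE. The matrix isotonic regression of [7] orders the entries of a single matrix and is a different problem. Risk bounds for the MLE of a single covariance matrix under sign constraints on its inverse are found in [11].

The scalar arguments do not carry over. The Loewner order is not a lattice, so there is no greatest convex minorant and no min–max formula. Moreover, the eigenvectors of $\Sigma_t$ may rotate while a few eigenvalues grow by many orders of magnitude, so that no single norm is adequate for the whole series.

We instead construct a feasible point of the dual problem recursively in time. Its cost is controlled by a two-sided spectral barrier. Such barriers were introduced for graph sparsification by Batson, Spielman and Srivastava [3] and applied to sample covariance matrices by Srivastava and Vershynin [12]; see also [1]. Ours is built from log-determinants. For this reason, changes of $\Sigma_t$ enter the bound only through $\log\det\Sigma_t$.

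Section 2 introduces the estimator and states the upper and lower bounds. Section 3 treats piecewise constant sequences and grouped data. The barrier inequality is presented in Section 4. Proofs are collected in Section 5, and some standard facts in the Appendix.

## 2. The estimator and its risk.

2.1. *The model.* We write $A\preceq B$ if $B-A$ is positive semidefinite, and $\langle A,B\rangle=\operatorname{tr}(AB)$ for symmetric matrices. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. Functions of symmetric matrices are defined spectrally.

Let $n\ge d$. We observe
$$X_t=\Sigma_t^{1/2}\xi_t\in\mathbf R^d,\qquad t=1,\dots,n,$$
where $0\prec\Sigma_1\preceq\cdots\preceq\Sigma_n$ are deterministic. Put
$$v_t=\log\det\Sigma_t-\log\det\Sigma_{t-1},\qquad V(\Sigma)=\sum_{t=2}^nv_t .$$

ASSUMPTION 2.1. The sequence $(\xi_t)$ is adapted to a filtration $(\mathcal F_t)$. There is a $K\ge1$ such that, almost surely, the conditional law of $\xi=\xi_t$ given $\mathcal F_{t-1}$ satisfies, for all unit vectors $w$,
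$$E(w'\xi)^2=1,\qquad E(w'\xi)^6\le K^2,\qquad E\log(w'\xi)^2\ge-K.\tag{1}$$

In the *Gaussian case*, where the $\xi_t$ are independent $N(0,I)$, this holds with $K=4$.

2.2. *The estimator.* In terms of precision matrices $\Omega=(\Omega_1,\dots,\Omega_n)$, the Gaussian contrast is
$$\mathcal L(\Omega)=\sum_{t=1}^n\{X_t'\Omega_tX_t-\log\det\Omega_t\}.$$
We minimize it over the convex cone
$$\mathcal O=\{\Omega:\ \Omega_1=\cdots=\Omega_d\succeq\Omega_{d+1}\succeq\cdots\succeq\Omega_n\succ0\}.$$
The initial ties are necessary. With fewer of them, one could add a large multiple of $ww'$, where $w\perp X_1,\dots,X_{d-1}$, to the first $d-1$ matrices, and $\mathcal L$ would be unbounded below. Accordingly, the target is $\Sigma_t^*=\Sigma_{\max(t,d)}$, with inverse $\Omega_t^*$.

More generally, let $\mathcal C$ be any relatively closed convex subset of $\mathcal O$ containing $\Omega^*$. This allows further ties, or prescribed zeros of the precision matrices. Define
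$$\widehat\Omega=\operatorname*{argmin}_{\Omega\in\mathcal C}\mathcal L(\Omega),\qquad \widehat\Sigma_t=\widehat\Omega_t^{-1}.$$
For $\mathcal C=\mathcal O$ we call $\widehat\Sigma$ the *global MLE*.

Let $\ell(y)=y-1-\log y$, and let $\ell(Y)=\operatorname{tr}Y-d-\log\det Y$ for matrices $Y\succ0$. We use Stein's loss
$$D(\Gamma,\Sigma)=\ell(\Sigma^{-1/2}\Gamma\Sigma^{-1/2}),\qquad L(\widehat\Sigma)=\sum_{t=1}^nD(\widehat\Sigma_t,\Sigma_t^*).$$

2.3. *Risk bounds.* We first explain how a random walk enters the problem. Let $Y_1,\dots,Y_n\succ0$ be any matrices, possibly depending on the data, such that
$$P_t:=\sum_{s\le t}(X_sX_s'-Y_s)\succeq0\qquad\text{for }d\le t\le n.\tag{2}$$
Convexity and weak duality give (Lemma 5.1)
$$L(\widehat\Sigma)\le\sum_{t=1}^nD(Y_t,\Sigma_t^*)+\sum_{t=d+1}^n\langle P_{t-1},\Omega^*_{t-1}-\Omega^*_t\rangle+\langle P_n,\Omega_n^*\rangle.\tag{3}$$
If $P_t$ is kept at a level of about $h_t\Sigma_t$, then a large $h_t$ absorbs the noise and makes the first sum small. A small $h_t$ makes the other terms small. The following theorem quantifies this trade-off.

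THEOREM 2.2 (Oracle inequality). *Under Assumption 2.1, $\widehat\Sigma$ exists and is unique almost surely. There is a constant $C_K$, depending only on $K$, such that for all positive numbers $h_d,\dots,h_n$,*
$$EL(\widehat\Sigma)\le C_K\Big\{d^2+dV(\Sigma)+dh_n+\sum_{t=d+1}^n\Big(\frac{d^3}{h_t^2}+d\,(h_{t-1}-h_t)_+^2+h_{t-1}v_t\Big)\Big\}.\tag{4}$$

The numbers $h_t$ occur only in the bound and not in the estimator.

COROLLARY 2.3 (Rate of convergence). *Under Assumption 2.1, if $V(\Sigma)\le V$, then*
$$EL(\widehat\Sigma)\le C_K\{d\,n^{1/3}V^{2/3}+dV+d^2\log(1+n/d)\}.$$

For $V\le n$ the second term is at most the first. Let $\mathcal M(V)$ be the set of increasing sequences with $\Sigma_1=\cdots=\Sigma_d$ and $V(\Sigma)\le V$.

THEOREM 2.4 (Lower bounds). *In the Gaussian case there is an absolute constant $c>0$ with the following properties.*

(a) *For $0\le V\le n$, with the infimum taken over all estimators,*
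$$\inf_{\Gamma}\sup_{\Sigma\in\mathcal M(V)}EL(\Gamma)\ge c\,\{d\,n^{1/3}V^{2/3}+d^2\}.$$

(b) *If $\Sigma_1=\cdots=\Sigma_n$, the global MLE satisfies $EL(\widehat\Sigma)\ge c\,d^2\log(1+n/d)$.*

Consequently, in the Gaussian case the global MLE satisfies
$$\sup_{\Sigma\in\mathcal M(V)}\frac{EL(\widehat\Sigma)}{nd}\asymp\Big(\frac Vn\Big)^{2/3}+\frac dn\log\Big(1+\frac nd\Big),\qquad 1\le d\le n,\quad 0\le V\le n,\tag{5}$$
with absolute constants. It is minimax rate optimal whenever the first term dominates.

EXAMPLE 2.5. (a) If $\Sigma_n\preceq\kappa\Sigma_1$ for a fixed $\kappa>1$, then $V(\Sigma)\le d\log\kappa$. The normalized risk is $O((d/n)^{2/3})$.

(b) In the factor model of the Introduction, $v_t=\log(1+b_t'\Sigma_{t-1}^{-1}b_t)$. Suppose that $m$ factors enter, each with $b_t'\Sigma_{t-1}^{-1}b_t\le1$. Then the normalized risk tends to zero as soon as $m=o(n)$ and $d=o(n)$, although the variance in some direction may grow by the factor $2^m$.

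2.4. *Discussion.* The global MLE is equivariant under invertible linear maps of the data, and $L$ and $V(\Sigma)$ are invariant. The leading term in (5) depends on the dimension only through $V$.

Theorem 2.4(b) shows that the logarithm in (5) is a real feature of the MLE. We do not claim that it is necessary for other estimators. Nor do we claim that Corollary 2.3 is sharp for $V>n$. In that range, part (a) already shows that the normalized minimax risk is bounded away from zero.

**3. Piecewise constant covariances.** Suppose that $\{1,\dots,n\}$ can be divided into $k$ intervals on each of which $\Sigma_t$ is constant. The MLE then has an almost parametric risk, without knowledge of the intervals.

THEOREM 3.1. *Under Assumption 2.1, for such a sequence,*
$$EL(\widehat\Sigma)\le C_K\Big\{kd^2\log\Big(1+\frac n{kd}\Big)+dV(\Sigma)\Big\}.$$

*Grouped data.* Consider independent Wishart matrices whose parameters form a Loewner chain, as in [5], and suppose that the first has at least $d$ degrees of freedom. Write each as a sum of matrices $X_tX_t'$, and let $\mathcal C$ tie the $\Omega_t$ within groups. Then $\widehat\Sigma$ is the order-restricted MLE. Corollary 2.3 and Theorem 3.1 therefore apply to it, with $n$ equal to the total number of degrees of freedom.

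**4. A barrier inequality for positive definite random walks.** Let $\alpha=12Kd$ and
$$u(x)=\begin{cases}-\alpha-\alpha\log(-x/\alpha),&x\le-\alpha,\\ x,&x\ge-\alpha.\end{cases}$$
This function is convex, with $u'(x)=\alpha/\max(\alpha,-x)\in(0,1]$. For $h>0$, $q>0$ and $Q\succ0$, define
$$\psi_h(q)=-\alpha\log(q/\alpha)+u(q-h),\qquad\Psi_h(Q)=\operatorname{tr}\psi_h(Q).$$
The first term keeps the eigenvalues of $Q$ away from zero, and the second is a soft barrier at $h$. We have $u(x)\ge x$, $u(q-h)\le q$ and $\log z\le z/2$. Hence
$$\tfrac12\operatorname{tr}Q-dh\le\Psi_h(Q)\le\operatorname{tr}Q-\alpha\log\det(Q/\alpha).\tag{6}$$

THEOREM 4.1. *Let $h,\tilde h>0$.*

(a) *If $Q\succ0$ and $A$ is invertible with $\|A\|\le1$, then*
$$\operatorname{tr}(Q-AQA')+\Psi_h(AQA')\le\Psi_h(Q)-(h+\alpha)\log\det(AA').$$

(b) *There is a continuous function $y_h$ on $(0,\infty)$, with $0<y_h(q)<q$, such that for every $Q\succ0$ and every random vector $\xi$ satisfying* (1), *the matrix $Y=y_h(Q)$ satisfies*
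$$\ell(Y)+E\Psi_h(Q-Y+\xi\xi')\le\Psi_{\tilde h}(Q)+\frac{16\,d\alpha^2}{h^2}+3d\,(\tilde h-h)_+^2 .$$

Part (a) accounts for a change of the covariance, however large or anisotropic. Part (b) accounts for one new observation.

**5. Proofs.** We begin with the deterministic part of the argument. As in [8], Lemma 5.1, it rests on the convexity of the Gaussian contrast in the inverse parameter. Duality was used for computation in [5].

LEMMA 5.1. *Suppose that $S=\sum_{t\le d}X_tX_t'\succ0$. Then $\widehat\Omega$ exists and is unique, and*
$$L(\widehat\Sigma)\le\mathcal L(\Omega^*)-\mathcal L(\widehat\Omega).\tag{7}$$
*Equality holds if $\mathcal C=\mathcal O$ and $\Omega^*$ is constant. Moreover,* (2) *implies* (3).

PROOF. On $\mathcal O$ we have
$$\mathcal L(\Omega)\ge\langle S,\Omega_1\rangle-(n-1)\log\det\Omega_1-\log\det\Omega_n\ge\langle S,\Omega_1\rangle-n\log\det\Omega_1 .$$
Thus, on a sublevel set, $\Omega_1$ is bounded and $\det\Omega_n$ is bounded away from zero. The sublevel sets in $\mathcal C$ are therefore compact. Existence follows, and strict convexity gives uniqueness.

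Direct calculation gives
$$\mathcal L(\Omega^*)-\mathcal L(\widehat\Omega)=L(\widehat\Sigma)+\sum_t\langle X_tX_t'-\widehat\Sigma_t,\ \Omega_t^*-\widehat\Omega_t\rangle .$$
The last sum is the derivative of $\mathcal L$ at $\widehat\Omega$ in the direction $\Omega^*-\widehat\Omega$, so it is nonnegative. If $\Omega^*$ is constant, then $\widehat\Omega+s(\Omega^*-\widehat\Omega)\in\mathcal O$ also for small $s<0$. In that case the derivative vanishes when $\mathcal C=\mathcal O$.

For $\Omega\in\mathcal O$, summation by parts yields
$$\sum_{t=1}^n\langle X_tX_t'-Y_t,\Omega_t\rangle=\sum_{t=d+1}^n\langle P_{t-1},\Omega_{t-1}-\Omega_t\rangle+\langle P_n,\Omega_n\rangle .\tag{8}$$
Under (2) this is nonnegative. Hence
$$\mathcal L(\widehat\Omega)\ge\sum_t\{\langle Y_t,\widehat\Omega_t\rangle-\log\det\widehat\Omega_t\}\ge\sum_t(d+\log\det Y_t).$$
Insert this into (7) and evaluate $\mathcal L(\Omega^*)$ by (8). The result is (3). $\square$

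The next lemma bounds the effect of a rank-one update by a sum over eigenvalues.

LEMMA 5.2. *Let $R\succ0$ have eigenvalues $r_j$, and put $a_j=\alpha/r_j$ and $b_j=u'(r_j-h)$. If $\xi$ satisfies* (1), *then*
$$E\Psi_h(R+\xi\xi')\le\sum_{j=1}^d\Big\{\psi_h(r_j)-12\log\Big(1+\frac{a_j}{12}\Big)+b_j+\frac{b_j^2}9\Big\}.$$

PROOF. *The lower barrier.* Let $\zeta=\xi'R^{-1}\xi$ and $\tau=\operatorname{tr}R^{-1}$. Then $\log\det(R+\xi\xi')=\log\det R+\log(1+\zeta)$. By Lemma A.1 and the Cauchy–Schwarz inequality, for $s\ge0$,
$$E\frac{\zeta}{1+s\zeta}\ge\frac{(E\zeta)^2}{E\zeta(1+s\zeta)}\ge\frac\tau{1+sK\tau}.$$
Integrating over $s\in[0,1]$ and using the concavity of the logarithm, we get
$$\alpha E\log(1+\zeta)\ge\frac\alpha K\log(1+K\tau)\ge\frac\alpha{Kd}\sum_j\log\Big(1+\frac{Kd}{r_j}\Big)=12\sum_j\log\Big(1+\frac{a_j}{12}\Big).$$

*The upper barrier.* Since $0\le u'\le1$ and ordered eigenvalues are monotone in the Loewner order,
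$$\operatorname{tr}u(M+N)\le\operatorname{tr}u(M)+\operatorname{tr}N\qquad\text{for }N\succeq0.\tag{9}$$
Let $u_0(x)=-\alpha-\alpha\log(-x/\alpha)$ for $x<0$. By convexity, $u\le u_0$ on $(-\infty,0)$. Write $R-hI=-B+N$, where $B$ and $N$ have the eigenvectors of $R$ and eigenvalues $\max(\alpha,h-r_j)=\alpha/b_j$ and $(r_j-h+\alpha)_+$, respectively. Then
$$\operatorname{tr}u(R-hI)=\operatorname{tr}u_0(-B)+\operatorname{tr}N.$$

Put $\eta=\xi'B^{-1}\xi$ and $\Delta=\operatorname{tr}u(R+\xi\xi'-hI)-\operatorname{tr}u(R-hI)$. If $\eta\le1/2$, then $-B+\xi\xi'\prec0$, and (9) gives
$$\Delta\le\operatorname{tr}u_0(-B+\xi\xi')-\operatorname{tr}u_0(-B)=-\alpha\log(1-\eta)\le\alpha(\eta+\eta^2).$$
If $\eta>1/2$, then (9) gives $\Delta\le|\xi|^2\le4|\xi|^2\eta^2$. With $\sigma=\operatorname{tr}B^{-1}$, Lemma A.1 and Hölder's inequality now yield
$$E\Delta\le\alpha\sigma+(\alpha K+4K^2d)\sigma^2 .$$
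Here $\alpha\sigma=\sum b_j$ and $\sigma^2\le d\alpha^{-2}\sum b_j^2$. Finally,
$$(\alpha K+4K^2d)\,d\alpha^{-2}=\tfrac1{12}+\tfrac1{36}=\tfrac19 .\qquad\square$$

PROOF OF THEOREM 4.1. (a) The function $f(q)=\psi_h(q)-q+(h+\alpha)\log q$ has derivative $u'(q-h)-1+h/q$. This is nonnegative, because $h/q\ge1$ for $q\le h$ and $u'(q-h)=1$ for $q\ge h$. The matrix $AQA'$ has the same eigenvalues as $Q^{1/2}A'AQ^{1/2}\preceq Q$. Thus $\operatorname{tr}f(AQA')\le\operatorname{tr}f(Q)$, which is the assertion.

(b) For $r>0$ put
$$a=\frac\alpha r,\qquad b=u'(r-h),\qquad y=\frac{1+b}{1+a},\qquad p=\frac a{1+a}.$$
As a function of $r$, $y$ is continuous and increasing, and it tends to $0$ as $r\to0$. Hence $r\mapsto q=r+y$ is a homeomorphism of $(0,\infty)$. We define $y_h(q)=y$.

The function $\psi_h(q)$ is jointly convex in $(q,h)$, so
$$\psi_h(r)\le\psi_{\tilde h}(q)+(a-b)y+b(\tilde h-h)\le\psi_{\tilde h}(q)+(a-b)y+\frac{b^2}{12}+3(\tilde h-h)_+^2 .$$
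Apply Lemma 5.2 to $R=Q-Y$, which commutes with $Q$. Since $\frac19+\frac1{12}\le\frac14$, it remains to prove the scalar inequality
$$\rho:=\ell(y)+ay+b(1-y)-12\log\Big(1+\frac a{12}\Big)+\frac{b^2}4\le\frac{16\alpha^2}{h^2}.\tag{10}$$

We use three estimates. First,
$$\ell(y)+ay=b-\log(1+b)+\log(1+a)\le\frac{b^2}2+\log(1+a).$$
Second, $y=(1+b)(1-p)$ and $b\le1$ give
$$b(1-y)=bp-b^2+b^2p\le2bp-b^2 .$$
Third,
$$12\log\Big(1+\frac a{12}\Big)-\log(1+a)=\frac{11}{12}\int_0^a\frac{x\,dx}{(1+x)(1+x/12)}\ge\frac{11}{12}\int_0^a\frac{x\,dx}{(1+x)^3}=\frac{11}{24}p^2 .$$
Together they show that
$$\rho\le2bp-\tfrac14(b^2+p^2)\le4\min(b,p)^2 .$$
If $r\ge h/2$, then $p\le a\le2\alpha/h$. Otherwise $b\le\alpha/(h-r)\le2\alpha/h$. This proves (10). $\square$

PROOF OF THEOREM 2.2. *The first $d$ observations.* Let $W=\Sigma_d^{-1/2}S\Sigma_d^{-1/2}$. Since $\Sigma_t\preceq\Sigma_d$ for $t\le d$, we have $E\operatorname{tr}W\le d^2$. We claim that
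$$E\log\det(W/d)\ge-(K+1)d-V(\Sigma).\tag{11}$$

Put $U_t=\Sigma_1^{-1/2}X_t=G_t\xi_t$, where $G_tG_t'\succeq I$. The determinant of $\sum_{t\le d}U_tU_t'$ is the product of the squared distances $\delta_t^2$ from $U_t$ to the span of its predecessors. Let $m=d-t+1$. Choose $\mathcal F_{t-1}$-measurable orthonormal vectors $e_1,\dots,e_m$ orthogonal to that span. By concavity,
$$\log\delta_t^2\ge\log m+\frac1m\sum_{i=1}^m\log(e_i'G_t\xi_t)^2 .$$
Since $|G_t'e_i|\ge1$, (1) gives $E\log\delta_t^2\ge\log m-K$. Summing over $t$ and using $\log d!\ge d\log d-d$ and $\log\det\Sigma_d-\log\det\Sigma_1\le V(\Sigma)$ proves (11). In particular $S\succ0$ almost surely, so Lemma 5.1 applies.

Choose $Y_1=\cdots=Y_d=S/(2d)$, so that $P_d=S/2$. By (6) and (11),
$$E\sum_{t\le d}D(Y_t,\Sigma_t^*)+2E\Psi_{h_d}(W/2)\le C_K\{d^2+dV(\Sigma)\}.\tag{12}$$

*The recursion.* Write $Q_t=\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}$, so that $Q_d=W/2$. For $t>d$, let $A_t=\Sigma_t^{-1/2}\Sigma_{t-1}^{1/2}$ and define
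$$Q_t^-=A_tQ_{t-1}A_t',\qquad Y_t=\Sigma_t^{1/2}\,y_{h_t}(Q_t^-)\,\Sigma_t^{1/2}.$$
These matrices are $\mathcal F_{t-1}$-measurable, and
$$Q_t=Q_t^--y_{h_t}(Q_t^-)+\xi_t\xi_t'\succ0 .$$
Hence (2) holds. The contribution of time $t$ to the two sums in (3) is
$$c_t=\ell\big(y_{h_t}(Q_t^-)\big)+\operatorname{tr}(Q_{t-1}-Q_t^-)\ge0 .$$

We have $\|A_t\|\le1$ and $-\log\det(A_tA_t')=v_t$. Apply Theorem 4.1(a) with $h=h_{t-1}$. Then apply part (b) conditionally, with $h=h_t$ and $\tilde h=h_{t-1}$. This gives
$$E\{c_t+\Psi_{h_t}(Q_t)\mid\mathcal F_{t-1}\}\le\Psi_{h_{t-1}}(Q_{t-1})+\gamma_t,$$
where
$$\gamma_t=(h_{t-1}+\alpha)v_t+\frac{16\,d\alpha^2}{h_t^2}+3d\,(h_{t-1}-h_t)_+^2 .$$
By (6) the potentials are bounded below, so by induction they are integrable. Summing over $t$,
$$E\Big\{\sum_{t>d}c_t+\Psi_{h_n}(Q_n)\Big\}\le E\Psi_{h_d}(W/2)+\sum_{t>d}\gamma_t .$$

The last term of (3) is $\operatorname{tr}Q_n$, which is at most $2\Psi_{h_n}(Q_n)+2dh_n$ by (6). Since $c_t\ge0$, we obtain
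$$EL(\widehat\Sigma)\le E\sum_{t\le d}D(Y_t,\Sigma_t^*)+2E\Psi_{h_d}(W/2)+2\sum_{t>d}\gamma_t+2dh_n .$$
Together with (12) and $\alpha=12Kd$, this is (4). $\square$

PROOF OF COROLLARY 2.3 AND THEOREM 3.1. Let $g_j=\{d(j+d)\}^{1/2}$ for $j\ge0$. Then $g_0=d$ and $0\le g_{j+1}-g_j\le d/(2g_j)$. Since $1/x\le2\log(1+1/x)$ for $x\ge1$,
$$\sum_{j=0}^{m-1}\Big\{\frac{d^3}{g_j^2}+d(g_{j+1}-g_j)^2\Big\}\le\frac54\sum_{j=0}^{m-1}\frac{d^2}{j+d}\le3d^2\log\Big(1+\frac md\Big).\tag{13}$$

For the corollary take $h_t=\min(H,g_{n-t})$, where $H=d(n/V)^{1/3}$. Then $h_n\le d$, and the sum in (4) is at most
$$\frac{nd^3}{H^2}+HV+3d^2\log\Big(1+\frac nd\Big)=2d\,n^{1/3}V^{2/3}+3d^2\log\Big(1+\frac nd\Big).$$
If $V=0$, take $h_t=g_{n-t}$.

For Theorem 3.1 take $h_t=g_{e(t)-t}$, where $e(t)$ is the last index of the interval containing $t$. Then $h_n=d$. Whenever $t$ starts a new interval, $h_{t-1}=d\le h_t$. Thus $\sum h_{t-1}v_t\le dV(\Sigma)$, and $h_t$ decreases only within intervals. By (13), an interval of length $n_i$ contributes at most $3d^2\log(1+n_i/d)$ to the remaining terms. Concavity of the logarithm completes the proof. $\square$

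PROOF OF THEOREM 2.4. (a) *The prior.* Let $k=\max(1,\lfloor n^{1/3}V^{2/3}/d\rfloor)$. Then $k\le n/d$, so $m=\lfloor n/k\rfloor\ge d$. Divide $\{1,\dots,n\}$ into $k$ intervals with lengths in $[m,2m]$, and put $\varepsilon=\frac14(d/m)^{1/2}$.

Let $Z_1,\dots,Z_k$ be independent symmetric $d\times d$ matrices, each with $N=d(d+1)/2$ independent random signs on and above the diagonal. By Lemma A.2(i), there is an absolute constant $K_0\ge1$ such that the set $\mathcal G$ of symmetric sign matrices with $\|Z\|\le K_0\sqrt d$ has probability at least $7/8$. Define
$$B(Z)=\frac12I+\frac{Z}{2K_0\sqrt d}\,\mathbf 1(Z\in\mathcal G),$$
so that $0\preceq B(Z)\preceq I$. On the $j$th interval let
$$\Sigma_t=(1+\varepsilon)^j\{I+\varepsilon B(Z_j)\}.$$
This sequence is increasing. If $k=1$, then $V(\Sigma)=0$. Otherwise $m\ge n/(2k)$ gives
$$V(\Sigma)\le kd\varepsilon\le(kd)^{3/2}n^{-1/2}\le V.$$
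Hence $\Sigma\in\mathcal M(V)$, and it suffices to bound the Bayes risk.

*One time point.* Fix $t$ in the $j$th interval and an estimator $\Gamma_t$. Divide $\Gamma_t$ and $\Sigma_t$ by $(1+\varepsilon)^j$, which leaves the loss unchanged. The observations outside this interval are independent of $Z_j$ and of the observations inside it. The Kullback–Leibler divergence of $N(0,I+\varepsilon B)$ from $N(0,I)$ is $\frac12\ell(I+\varepsilon B)\le d\varepsilon^2/4$. So the mutual information $\mathcal I$ between $Z_j$ and the data satisfies
$$\mathcal I\le2m\cdot d\varepsilon^2/4\le N/16 .$$

Let $\widetilde Z\in\mathcal G$ minimize $\|\Gamma_t-I-\varepsilon B(\widetilde Z)\|_1$. Let $M$ be the number of positions on or above the diagonal where $\widetilde Z$ and $Z_j$ differ. Lemma A.3 gives $E(N-2M)\le(2N\mathcal I)^{1/2}\le N/2$. Therefore $EM\ge N/4$ and $EM\mathbf 1(Z_j\in\mathcal G)\ge N/8$.

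On $\{Z_j\in\mathcal G\}$ we have
$$4M\le\operatorname{tr}(\widetilde Z-Z_j)^2\le2K_0\sqrt d\,\|\widetilde Z-Z_j\|_1 .$$
By the triangle inequality and the choice of $\widetilde Z$,
$$2\|\Gamma_t-\Sigma_t\|_1\ge\frac{\varepsilon\|\widetilde Z-Z_j\|_1}{2K_0\sqrt d}\ge\frac{\varepsilon M}{K_0^2d}.$$
Let $\lambda_i$ be the eigenvalues of $\Sigma_t^{-1/2}\Gamma_t\Sigma_t^{-1/2}$. Since $\|\Sigma_t\|\le2$, it follows that
$$E\sum_i|\lambda_i-1|\ge\frac{\varepsilon d}{64K_0^2}.$$

For $|s|\le1/2$ we have $\sup_\lambda\{s(\lambda-1)-\ell(\lambda)\}=-s-\log(1-s)\le s^2$. Hence $\ell(\lambda)\ge s|\lambda-1|-s^2$ for $0\le s\le1/2$. The choice $s=\varepsilon/(128K_0^2)$ gives
$$ED(\Gamma_t,\Sigma_t)\ge ds^2=c\,d^2/m.$$
Summing over $t$ yields at least $c\,kd^2$, which proves (a).

(b) By equivariance we may take $\Sigma_t=I$. By the equality case of Lemma 5.1, $L(\widehat\Sigma)\ge\mathcal L(\Omega^*)-\mathcal L(\Omega)$ for every $\Omega\in\mathcal O$, including data-dependent ones.

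Let $J=\lfloor\log_2(n/d)\rfloor$, $T_0=\{1,\dots,d\}$ and $T_j=\{2^{j-1}d+1,\dots,2^jd\}$ for $1\le j\le J$. Put $W_j=\sum_{t\in T_j}(I-X_tX_t')$, and let $\Pi_j$ be the projection onto the positive spectral subspace of $W_j$. Define
$$\Omega_t=I+\Delta_t,\qquad\Delta_t=\varepsilon\sum_{0\le j\le J:\ 2^jd\ge t}2^{-j/2}\Pi_j ,$$
where $\varepsilon>0$ is now a constant to be chosen. Then $\Omega\in\mathcal O$, and $\log(1+x)\ge x-x^2/2$ for $x\ge0$ gives
$$L(\widehat\Sigma)\ge\varepsilon\sum_{j=0}^J2^{-j/2}\langle W_0+\cdots+W_j,\Pi_j\rangle-\frac12\sum_t\operatorname{tr}\Delta_t^2 .$$
For $t\in T_j$ we have $\|\Delta_t\|\le4\varepsilon2^{-j/2}$. The subtracted term is therefore at most $8\varepsilon^2d^2(J+1)$.

The $W_j$ are independent and centered, so the $j$th inner product has mean $\frac12E\|W_j\|_1$. With $m=|T_j|\ge d$, we have $E\operatorname{tr}W_j^2=md(d+1)$. Lemma A.2(ii) gives $E\operatorname{tr}W_j^4\le Cm^2d^3$. By Hölder's inequality,
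$$E\|W_j\|_1\ge\frac{(E\operatorname{tr}W_j^2)^{3/2}}{(E\operatorname{tr}W_j^4)^{1/2}}\ge c\,m^{1/2}d^{3/2}\ge c'\,2^{j/2}d^2 .$$
Thus $EL(\widehat\Sigma)\ge(J+1)d^2(c'\varepsilon/2-8\varepsilon^2)$. Taking $\varepsilon=c'/32$ proves (b). $\square$

## APPENDIX: MOMENT AND INFORMATION BOUNDS

LEMMA A.1. *If $\xi$ satisfies* (1) *and $M\succeq0$, then*
$$E\,\xi'M\xi=\operatorname{tr}M,\qquad E(\xi'M\xi)^2\le K(\operatorname{tr}M)^2,\qquad E(\xi'M\xi)^3\le K^2(\operatorname{tr}M)^3 .$$

PROOF. The Cauchy–Schwarz inequality gives $E(w'\xi)^4\le K$ for unit vectors $w$. Diagonalize $M$ and apply Minkowski's inequality. $\square$

LEMMA A.2. *There is an absolute constant $C$ with the following properties.*

(i) *A symmetric $d\times d$ matrix $Z$ with independent random signs on and above the diagonal satisfies $E\|Z\|\le C\sqrt d$.*

(ii) *If $m\ge d$ and $X_1,\dots,X_m$ are independent $N(0,I_d)$, then $E\|\sum_t(X_tX_t'-I)\|^4\le C(md)^2$.*

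PROOF. For (i), see [13], Section 4.4. For (ii), Theorem II.13 of [9] states that all singular values of an $m\times d$ standard Gaussian matrix lie within $\sqrt d+s$ of $\sqrt m$, with probability at least $1-2e^{-s^2/2}$. On this event the norm in (ii) is at most $2\sqrt m(\sqrt d+s)+(\sqrt d+s)^2$. Integrating the tail gives the assertion. $\square$

LEMMA A.3. *Let $z$ be uniform on $\{-1,1\}^N$. Let $\tilde z\in\{-1,1\}^N$ be a function of data whose mutual information with $z$ is $\mathcal I$. Then $E\,\tilde z'z\le(2N\mathcal I)^{1/2}$.*

PROOF. Under the product of the marginal laws, $Ee^{\lambda\tilde z'z}\le e^{\lambda^2N/2}$. The variational formula for relative entropy gives $\lambda E\,\tilde z'z\le\mathcal I+\lambda^2N/2$ under the joint law. Optimize over $\lambda>0$. $\square$
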